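\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem 4.3}
\newtheorem*{thmB}{Theorem 4.2}
\newtheorem*{thmC}{Theorem 5.1}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\overline{W}}
\newcommand{\pc}[1]{{#1}_{p}^{\wedge}}

\title{On stable and unstable $p$-completion without nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

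\begin{document}

\begin{abstract}
In this note we compare stable and unstable $p$-completion for spaces that are not nilpotent. For nilpotent spaces, Barthel and Bousfield proved that $X$ and $\Sigma^{\infty}X$ are both $p$-complete only when all homotopy groups of $X$ are bounded $p$-torsion. We extend their criterion to all spaces whose fundamental group is bounded $p$-torsion, and we show that it fails completely in general: the $p$-completion of any connected space maps, with a retraction on loop spaces, to a $p$-complete space with $p$-complete suspension spectrum. We also exhibit an explicit pro-$p$ group, containing every second countable pro-$p$ group, whose homology as a discrete group is bounded $p$-torsion in each positive degree and whose classifying space is $p$-complete.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-completion $\pc{X}$ of Bousfield and Kan \cite{BK} is the limit of a tower of nilpotent spaces, and its defects come from the failure of homology to commute with such limits. Modulo $p$ this failure is invisible for nilpotent spaces. However, Bousfield \cite{Bo} showed that the completion of $S^1\vee S^n$ is not $p$-complete, and Ivanov and Mikhailov \cite{IM} found uncountably many classes in the second mod $p$ homology of a free pro-$p$ group of rank two; see \cite{IIKM} for the higher homology of this group. Integrally, the failure occurs already for spheres. By a theorem of Barthel and Bousfield \cite[Thm.~4.7]{BB}, the only $p$-complete nilpotent spaces with $p$-complete suspension spectrum are those whose homotopy groups are bounded $p$-torsion.

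These results suggest that completion and homology are compatible only for spaces with very small homotopy groups. Our main theorem shows that such spaces are in fact as large as possible:

\begin{thmA}
For every connected space $X$ there is a map $\pc{X}\to Y$ such that $Y$ and $\Sigma^{\infty}Y$ are both $p$-complete and $\Omega\pc{X}\to\Omega Y$ has a left homotopy inverse.
\end{thmA}

In particular, $\pi_*\pc{X}$ injects into $\pi_*Y$, although the integral homology of $Y$ turns out to be bounded $p$-torsion in each positive degree. The theorem applies equally when $\pc{X}$ is not itself $p$-complete. We know of no earlier example of a $p$-complete space whose fundamental group contains a nonabelian free group, even without a condition on its suspension spectrum.

The fundamental group alone is responsible for this behavior. Using the solution of the restricted Burnside problem, we show that the criterion of \cite{BB} needs no nilpotence once it holds in degree one.

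\begin{thmB}
Let $X$ be a connected $p$-complete space such that $\pi_1X$ is bounded $p$-torsion. Then $\Sigma^{\infty}X$ is $p$-complete precisely when every $\pi_nX$ is bounded $p$-torsion.
\end{thmB}

The proof of the main theorem rests on a construction in group theory. Call a filtration $(G_n)$ of a group pro-acyclic if the towers $\{H_q(G_n)\}_n$ are pro-zero for $q>0$. We embed every complete filtered group functorially, and as a natural retract of sets, into a complete group with pro-acyclic filtration (Theorem~\ref{thm:hull}). This construction is transfinite, so it is natural to ask whether the phenomenon also occurs among compact groups. The note ends with an example showing that it does.

\begin{thmC}
Let $U$ be the pro-$p$ group of unitriangular matrices $(a_{ji})_{j,i\ge1}$ over $\F_p$ whose off-diagonal entries vanish unless $j\ge 2i$. Then $BU$ and $\Sigma^{\infty}BU$ are $p$-complete, and $H_q(U)$ is bounded $p$-torsion for all $q>0$. Every second countable pro-$p$ group embeds into $U$.
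\end{thmC}

Here $BU$ and $H_*(U)$ are formed for the discrete topology. For comparison, the discrete and continuous mod $p$ cohomology of $p$-adic analytic pro-$p$ groups are shown to agree in degree two in \cite{FKRS}; the theorem above controls all degrees and all coefficients.

Both constructions adapt classical methods for producing acyclic groups to pronilpotent groups, which are never acyclic unless trivial. The first is a filtered form of the mitotic and binate embeddings of Baumslag--Dyer--Heller \cite{BDH} and Berrick \cite{Be}. The second combines the infinite sums of Wagoner \cite{Wa} and de la Harpe--McDuff \cite{HM} with the approach to excision through triangular groups of Suslin and Wodzicki \cite{SW}. The principle that enough infinite sums make an invariant continuous also underlies Efimov's work on $K$-theory \cite{Ef}.

One case remains open. Our examples are not of finite type, and we do not know whether the criterion of \cite{BB} holds for all $p$-complete spaces whose mod $p$ homology is finite in each degree.

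\subsection*{Conventions}

We fix a prime $p$. Spaces are pointed simplicial sets, $\pc{X}$ is the Bousfield--Kan $\F_p$-completion, and $X$ is $p$-complete if $X\to\pc{X}$ is a weak equivalence. A spectrum is $p$-complete if it is local with respect to the mod $p$ Moore spectrum. A group is bounded $p$-torsion if its exponent is a finite power of $p$. Homology is unreduced, and integral unless coefficients are shown. The homology and classifying space of a group always refer to the underlying discrete group. We regard towers as pro-objects. Thus a tower of abelian groups $\{A_n\}$ is pro-zero if for each $n$ some map $A_m\to A_n$ is zero, and a pro-isomorphism is a map with pro-zero kernel and cokernel.

\section{Preliminaries on $p$-completion}

This section fixes the class of filtered groups we work with, records a consequence of Zelmanov's theorem, and lists the results we need from \cite{BK} and \cite{BB}.

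\subsection{Algebraic $p$-completion for filtered groups}

\begin{defn}\label{defn:filt}
A filtration of a group $G$ is a sequence of subgroups of the form
\[
G_n=\rho^{-1}(1+R^n),\qquad n\ge1,
\]
where $R=R^0\supseteq R^1\supseteq\cdots$ is an $\F_p$-algebra filtered by subspaces with $R^iR^j\subseteq R^{i+j}$, and $\rho\colon G\to R^{\times}$ is a homomorphism with image in $1+R^1$. A filtered group is complete if $G\to\widehat G=\lim_nG/G_n$ is an isomorphism.
\end{defn}

The pair $(R,\rho)$ is not part of the structure, and morphisms are the homomorphisms preserving the subgroups $G_n$. We have $G_1=G$, each $G_n$ is normal, and $G_n/G_{n+1}$ is an elementary abelian central subgroup of $G/G_{n+1}$.

There is a canonical choice of $R$. Let $F^n\subseteq\F_p[G]$ be spanned by the products $(g_1-1)\cdots(g_r-1)$ with $r\ge0$, $g_j\in G_{i_j}$ and $\sum i_j\ge n$. Any $\rho$ as above maps $F^n$ into $R^n$, so
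\[
G_n=\{g\in G: g-1\in F^n\}.
\]
It follows that directed colimits of filtered groups are filtered. Using the algebra $\lim_n\F_p[G]/F^n$, it also follows that $\widehat G$ is filtered by the kernels of the maps $\widehat G\to G/G_n$.

Preimages and intersections of filtrations are filtrations. Hence, given subsets $S_n\subseteq G$, there is a smallest filtration with $S_n\subseteq G_n$, and a homomorphism that respects the given subsets respects the resulting filtrations. The smallest filtration of all is the Zassenhaus filtration, for which $F^n$ is the $n$th power of the augmentation ideal. By the Jennings--Lazard formula $G_n=\prod_{ip^j\ge n}(\gamma_iG)^{p^j}$ (see \cite{Pa}), it defines the same topology as the lower $p$-central series.

\subsection{Bounded $p$-torsion}

Zelmanov \cite{Z1,Z2} proved that there are only finitely many finite groups with a given number of generators and of exponent dividing $p^e$. Consequently, a finitely generated residually finite group of bounded $p$-torsion is finite, and the locally finite groups of exponent dividing $p^e$ form a variety. In degree two, the next lemma is due to Moravec \cite{Mo}.

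\begin{lem}\label{lem:exponent}
If $G$ is locally finite and bounded $p$-torsion, then $H_q(G)$ is bounded $p$-torsion for each $q>0$.
\end{lem}
\begin{proof}
We use acyclic models in the variety of locally finite groups of exponent dividing $p^e$. Its free group $B_q$ on $q$ generators is a finite $p$-group. Let $C_i(G)=\Z[G^i]$ be the bar complex. We construct a power $N$ of $p$ and natural maps $h_i\colon C_i\to C_{i+1}$, with $h_0=0$, such that $\partial h_i+h_{i-1}\partial=N$ for $1\le i\le q$.

Suppose this is done for $q-1$, and let $\sigma\in C_q(B_q)$ be the tuple of free generators. Then $N\sigma-h_{q-1}\partial\sigma$ is a cycle, so its product with $|B_q|$ is a boundary $\partial c$. Multiply $N$ and the maps already chosen by $|B_q|$, and let $h_q$ be the natural map that sends $\sigma$ to $c$.
\end{proof}

\begin{prop}\label{prop:bounded}
Let $X$ be a connected space with locally finite fundamental group. If every $\pi_nX$ is bounded $p$-torsion, then so is $H_q(X)$ for each $q>0$.
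\end{prop}
\begin{proof}
By Serre theory, the homology of the universal cover $\widetilde X$ is bounded $p$-torsion in each positive degree. Hence the same is true of the terms with $b>0$ in the spectral sequence
\[
H_a(\pi_1X;H_b(\widetilde X))\implies H_{a+b}(X).
\]
Lemma~\ref{lem:exponent} takes care of the terms with $b=0$ and $a>0$.
\end{proof}

\subsection{Topological $p$-completion}

We write $\W\Gamma$ for the classifying space of a simplicial group $\Gamma$, and $GX$ for the Kan loop group of a reduced simplicial set $X$.

\begin{thm}[Bousfield, Kan]\label{thm:bk}
Let $X$ be a connected space.
\begin{enumerate}
\item Let $\{X_n\}$ be a tower of fibrations under $X$, consisting of connected nilpotent spaces whose homotopy groups are bounded $p$-torsion. If $H_q(X;\F_p)\to\{H_q(X_n;\F_p)\}$ is a pro-isomorphism for all $q$, then $\pc{X}\simeq\lim_nX_n$ under $X$. Such a tower always exists.
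\item If $X$ is reduced, then $\pc{X}\simeq\W\widehat{GX}$, where $GX$ is completed degreewise along the Zassenhaus filtration.
\item If $X$ is simply connected, then $X$ is $p$-complete if and only if its homotopy groups are derived $p$-complete.
\end{enumerate}
\end{thm}

These statements are found in \cite[Ch.~III, \S6; Ch.~IV, \S4; Ch.~VI, \S5]{BK}. We recall from \cite[\S2.1]{BB} that derived $p$-complete abelian groups are closed under kernels, cokernels, extensions and products. They include the bounded $p$-torsion groups and receive no nonzero maps from $\Q$. They are $\Z_p$-modules, and all homomorphisms between them are $\Z_p$-linear.

\begin{thm}[Barthel, Bousfield]\label{thm:bb}\
\begin{enumerate}
\item A derived $p$-complete abelian torsion group is bounded $p$-torsion.
\item A bounded below spectrum is $p$-complete if and only if its integral homology groups are derived $p$-complete.
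\item If $X$ is $p$-complete and $n$-connected, then $H_q(X)$ is derived $p$-complete for $0<q\le 2n$.
\item The groups $\Lambda^2_{\Z}\Z_p$ and $\ker(\Sym^2_{\Z}\Z_p\to\Z_p)$ are rational vector spaces. So is $H_{2n}(S^n_p)$, where $S^n_p=\pc{(S^n)}$.
\end{enumerate}
\end{thm}

See \cite[Lem.~2.2, Cor.~3.3, Cor.~3.4, Lem.~5.1]{BB} and the remark following \cite[Lem.~4.3]{BB}.

\section{Pro-acyclic filtrations}

In this section we give a criterion for a space and its suspension spectrum to be $p$-complete, and we show that every complete filtered group embeds into one that satisfies it.

\begin{defn}
A filtered group $G$ is pro-acyclic if the tower $\{H_q(G_n)\}_n$ is pro-zero for every $q>0$.
\end{defn}

\begin{prop}\label{prop:criterion}
Let $\Gamma$ be a simplicial filtered group that is complete and pro-acyclic in each simplicial degree, and put $Y=\W\Gamma$. Then $H_q(Y)$ is bounded $p$-torsion for all $q>0$, and both $Y$ and $\Sigma^{\infty}Y$ are $p$-complete.
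\end{prop}
\begin{proof}
First let $G$ be a pro-acyclic filtered group, and consider the tower of spectral sequences
\[
H_a(G/G_n;H_b(G_n))\implies H_{a+b}(G).
\]
The transition map from stage $m$ to stage $n$ factors through the change of coefficients along $H_b(G_m)\to H_b(G_n)$. The terms with $b>0$ are therefore pro-zero, and $H_q(G)\to\{H_q(G/G_n)\}$ is a pro-isomorphism.

Now put $Y_n=\W(\Gamma/\Gamma_n)$. The homology of the classifying space of a simplicial group is the abutment of a natural first quadrant spectral sequence, whose $E^1$-term is its degreewise group homology. Hence $H_q(Y)\to\{H_q(Y_n)\}$ is a pro-isomorphism. By universal coefficients, the same holds modulo $p$.

We have $Y_1=*$, and $Y_{n+1}\to Y_n$ is a principal fibration whose fiber $\W(\Gamma_n/\Gamma_{n+1})$ is a connected simplicial $\F_p$-vector space. So each $Y_n$ is nilpotent, with homotopy groups of bounded $p$-torsion. Since $\Gamma$ is complete, $Y=\lim_nY_n$, and Theorem~\ref{thm:bk}(1) shows that $Y$ is $p$-complete.

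The kernels of the maps $H_q(Y)\to H_q(Y_n)$ form a pro-zero tower of monomorphisms, so they vanish for large $n$. By Proposition~\ref{prop:bounded}, $H_q(Y)$ is bounded $p$-torsion for $q>0$. Finally, $\Sigma^{\infty}Y$ is $p$-complete by Theorem~\ref{thm:bb}(2).
\end{proof}

Following Berrick's terminology for groups \cite{Be}, we call a homomorphism $f\colon H\to K$ binate if there are a homomorphism $\mu\colon H\times H\to K$ and an element $x\in K$ with
\[
\mu(h,1)=f(h),\qquad x\mu(1,h)x^{-1}=\mu(h,h)\qquad\text{for all }h\in H.
\]
The composite of a binate homomorphism with any homomorphism is binate. The next lemma is an integral form of the argument of \cite{BDH}.

\begin{lem}\label{lem:binate}
A composite of $q$ binate homomorphisms induces zero on $H_i$ for $0<i<2^q$.
\end{lem}
\begin{proof}
We use the same letter for a homomorphism and for the induced map of suspension spectra of classifying spaces. Let $f\colon H\to K$ be binate and put $B=\Sigma^{\infty}BH$. Under the splitting $\Sigma^{\infty}(BH\times BH)\simeq B\vee B\vee(B\wedge B)$, the diagonal is
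\[
\Delta=i_1+i_2+j\overline\Delta,
\]
where $\overline\Delta\colon B\to B\wedge B$ is the reduced diagonal and $j$ includes the last summand. Conjugate homomorphisms induce homotopic maps of spectra, so $\mu\Delta=\mu i_2$. Therefore $f=\mu i_1=-\mu j\overline\Delta$.

We claim that a composite of $q$ binate homomorphisms factors through a $2^q$-connective spectrum. This is clear for $q=0$. If a homomorphism $g$ factors through a spectrum $Z$ and $f$ is binate, then
\[
fg=-\mu j\overline\Delta g=-\mu j(g\wedge g)\overline\Delta
\]
factors through $Z\wedge Z$. The claim follows by induction.
\end{proof}

By a retraction of a morphism of filtered groups $G\to K$ we mean a left inverse $r\colon K\to G$ in the category of sets that induces maps $K/K_k\to G/G_k$ for all $k$.

\begin{lem}\label{lem:step}
For each $n\ge1$ there is an endofunctor $T_n$ of the category of complete filtered groups, together with a natural morphism $G\to T_nG$ and a natural retraction of it, such that $G_{2n}\to(T_nG)_n$ is binate.
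\end{lem}
\begin{proof}
Put $H=G_{2n}$ and form the HNN extension
\[
G'=\langle\, G\times H,\ x \mid x(1,h)x^{-1}=(h,h)\text{ for }h\in H\,\rangle.
\]
We identify $G$ with $G\times1$. Give $G'$ the smallest filtration such that
\[
G_i\times1\subseteq G'_i\ \ (i\ge1),\qquad 1\times G_{2i}\subseteq G'_i\ \ (i\ge n),\qquad x\in G'_n.
\]
Thus the second copy of $H$ lies only half as deep in the filtration as the first. The construction is functorial. Since $G'_n$ contains $H\times H$ and $x$, the map $G_{2n}\to G'_n$ is binate.

The group $G'$ acts on the set $G\times H$ by
\[
(g,h)\cdot(a,b)=(ga,hb),\qquad x\cdot(a,b)=(ba,b).
\]
Let $r(\gamma)$ be the first coordinate of $\gamma\cdot(1,1)$. Then $r\colon G'\to G$ is natural and restricts to the identity of $G$. We have to show that it is compatible with the filtrations.

Let $F^*$ be the canonical filtration of $\F_p[G]$. Let $E^j\subseteq\F_p[H]$ be spanned by the products $(h_1-1)\cdots(h_s-1)$ with $s\ge0$, $h_l\in G_{2i_l}$, $i_l\ge n$ and $\sum i_l\ge j$. The subspaces
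\[
M^k=\sum_{i+j=k}F^i\otimes E^j
\]
form a multiplicative filtration of the algebra $M=M^0=\F_p[G]\otimes\F_p[H]$, on which $G'$ acts linearly. Write $R^i$ for the space of linear operators that map $M^k$ into $M^{k+i}$ for all $k$.

Clearly $G_i\times1$ acts by elements of $1+R^i$, and so does $1\times G_{2i}$ for $i\ge n$. For $x$ we have
\[
x\cdot(v\otimes w)=\Delta(w)(v\otimes1),
\]
where $\Delta\colon\F_p[H]\to M$ is the algebra map with $\Delta(h)=h\otimes h$. If $h\in G_{2i}$ and $i\ge n$, then
\[
\Delta(h-1)=1\otimes(h-1)+(h-1)\otimes h.
\]
The first summand lies in $M^i$ and the second in $M^{2i}\subseteq M^{i+n}$. Multiplying such expressions gives $\Delta(w)-1\otimes w\in M^{j+n}$ for all $w\in E^j$. Hence $x$ acts by an element of $1+R^n$.

An element of $1+R^1$ acts injectively on each $M/M^k$. So if it is bijective on $M$, its inverse preserves each $M^k$ and lies in $1+R^1$ again. The action thus defines a filtration of $G'$ in the sense of Definition~\ref{defn:filt}. By minimality, $G'_k$ acts by elements of $1+R^k$.

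Now suppose $\gamma'\in G'_k\gamma$. Then $\gamma'\cdot(1\otimes1)-\gamma\cdot(1\otimes1)\in M^k$. Applying the augmentation to the second factor yields $r(\gamma')-r(\gamma)\in F^k$, that is, $r(\gamma')\in G_k\,r(\gamma)$. So $r$ is a retraction. As $G$ is complete, $r$ extends to the completion of $G'$, which we take as $T_nG$.
\end{proof}

\begin{thm}\label{thm:hull}
There is an endofunctor $G\mapsto G^{\sharp}$ of the category of complete filtered groups, together with a natural morphism $G\to G^{\sharp}$ and a natural retraction of it, such that $G^{\sharp}$ is pro-acyclic.
\end{thm}
\begin{proof}
Choose a function $\nu$ from the countable ordinals to the positive integers that takes each value cofinally often. We define complete filtered groups $G^{\alpha}$ for $\alpha<\omega_1$. Set $G^0=G$ and $G^{\alpha+1}=T_{\nu(\alpha)}G^{\alpha}$. For a limit ordinal $\lambda$, let $G^{\lambda}$ be the completion of the colimit of the earlier stages.

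The retractions of Lemma~\ref{lem:step} give compatible natural retractions $G^{\alpha}\to G$. Indeed, we compose them at successor stages, and at limit stages we pass to the colimit and extend using the completeness of $G$. Let $G^{\sharp}$ be the colimit of all $G^{\alpha}$, with the induced retraction. It is complete, because countable limits commute with $\omega_1$-filtered colimits.

Fix $n,q\ge1$. We show that $H_i(G^{\sharp}_{2^qn})\to H_i(G^{\sharp}_n)$ is zero for $0<i<2^q$. Any class in the source comes from $G^{\alpha}_{2^qn}$ for some $\alpha<\omega_1$. Choose countable ordinals $\alpha\le\alpha_1<\dots<\alpha_{q+1}$ with $\nu(\alpha_j)=2^{q-j}n$ for $1\le j\le q$. Each of the $q$ maps
\[
G^{\alpha_1}_{2^qn}\longrightarrow G^{\alpha_2}_{2^{q-1}n}\longrightarrow\cdots\longrightarrow G^{\alpha_{q+1}}_{n}
\]
is binate by Lemma~\ref{lem:step}. So the class dies by Lemma~\ref{lem:binate}.
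\end{proof}

\section{The comparison}

We first treat spaces whose fundamental group is bounded $p$-torsion, and then prove the main theorem.

\subsection{Torsion fundamental groups}

Let $X$ be connected and $p$-complete, and write $X\simeq\lim_sX_s$ as in Theorem~\ref{thm:bk}(1). The Milnor sequences
\[
0\longrightarrow{\lim_s}^1\,\pi_{n+1}X_s\longrightarrow\pi_nX\longrightarrow\lim_s\pi_nX_s\longrightarrow1
\]
show that $\pi_nX$ is derived $p$-complete for $n\ge2$. They also show that $\pi_1X$ has an abelian normal subgroup with residually nilpotent quotient. Suppose that $\pi_1X$ is bounded $p$-torsion. Then the finitely generated subgroups of this quotient are residually finite, hence finite by Zelmanov's theorem. Local finiteness is closed under extensions, so $\pi_1X$ is locally finite.

The next result detects the rational classes in the homology of $p$-complete spheres, as in \cite[Prop.~4.5]{BB}. The additional point is that they survive the passage to coinvariants.

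\begin{prop}\label{prop:rational}
Let $X$ be a connected $p$-complete space such that $\pi_1X$ is bounded $p$-torsion. If $n$ is minimal such that $\pi_nX$ is not bounded $p$-torsion, then $H_{2n}(X)$ contains an uncountable rational vector space.
\end{prop}
\begin{proof}
Write $\pi=\pi_1X$ and $V=\pi_nX\otimes\Q$, so that $\pi$ acts $\Q_p$-linearly on $V$. The universal cover $\widetilde X$ is $p$-complete by Theorem~\ref{thm:bk}(3), and $H_n(\widetilde X;\Q)\cong V$ by the rational Hurewicz theorem. By Theorem~\ref{thm:bb}(1) there is an element $a\in\pi_nX$ of infinite order. It extends to a map $S^n_p\to\widetilde X$. The group $H_{2n}(S^n_p)$ is a rational vector space and $\pi$ is locally finite, so it suffices to show that
\[
H_{2n}(S^n_p)\longrightarrow H_{2n}(X;\Q)\cong H_{2n}(\widetilde X;\Q)_{\pi}
\]
has uncountable image. To do so, we use the component $\psi\colon H_{2n}(-;\Q)\to H_n(-;\Q)\otimes_{\Q}H_n(-;\Q)$ of the coproduct.

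Let $F$ be the fiber of $S^n_p\to K(\Z_p,n)$. In the Serre exact sequence
\[
H_{2n}(S^n_p)\longrightarrow H_{2n}(K(\Z_p,n))\longrightarrow H_{2n-1}(F),
\]
the last group is derived $p$-complete by Theorem~\ref{thm:bb}(3). For $\alpha\in\Z_p$, consider the Pontryagin product $[\alpha][1]$ if $n$ is odd, and $[\alpha^2][1]-[\alpha][\alpha]$ if $n$ is even. By Theorem~\ref{thm:bb}(4), this class lies in the image of a rational vector space, so it lifts to $H_{2n}(S^n_p)$. Its image under $\psi$ is
\[
\xi_{\alpha}=(\alpha\otimes1-1\otimes\alpha)^{e}\in\Q_p\otimes_{\Q}\Q_p,
\]
where $e=1$ for $n$ odd and $e=2$ for $n$ even.

Let $\alpha$ run through an uncountable algebraically independent subset of $\Z_p$, and let $K\subseteq\Q_p$ be the field it generates. The $\xi_{\alpha}$ are linearly independent elements of the integral domain $K\otimes_{\Q}K$. By naturality of $\psi$, it remains to show that the map
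\[
K\otimes_{\Q}K\longrightarrow(V\otimes_{\Q}V)_{\pi},\qquad\xi\longmapsto\xi\cdot(a\otimes a),
\]
is injective. If $\xi$ lies in the kernel, then $\xi\cdot(a\otimes a)$ vanishes in the coinvariants of some finite subgroup $\pi'\subseteq\pi$. Hence $\xi w=0$ for $w=\sum_{g\in\pi'}ga\otimes ga$. Choose a $\Q$-linear map $l\colon V\to\Q$ with $l(a)\ne0$. Then $(l\otimes l)(w)=\sum_gl(ga)^2>0$, so $w\ne0$. Since $V\otimes_{\Q}V$ is a free module over $K\otimes_{\Q}K$, we conclude that $\xi=0$.
\end{proof}

\begin{thm}\label{thm:torsion}
Let $X$ be a connected $p$-complete space such that $\pi_1X$ is bounded $p$-torsion. Then $\Sigma^{\infty}X$ is $p$-complete precisely when every $\pi_nX$ is bounded $p$-torsion.
\end{thm}
\begin{proof}
We have seen that $\pi_1X$ is locally finite. If all homotopy groups are bounded $p$-torsion, then the reduced homology of $X$ is derived $p$-complete by Proposition~\ref{prop:bounded}. Otherwise it is not, by Proposition~\ref{prop:rational}. Now apply Theorem~\ref{thm:bb}(2).
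\end{proof}

\subsection{Arbitrary fundamental groups}

Without the hypothesis on $\pi_1$, the situation is entirely different.

\begin{thm}\label{thm:main}
For every connected space $X$ there is a map $\pc{X}\to Y$ such that $Y$ and $\Sigma^{\infty}Y$ are both $p$-complete and $\Omega\pc{X}\to\Omega Y$ has a left homotopy inverse.
\end{thm}

The proof shows that $Y$ can be chosen functorially, and with $H_q(Y)$ bounded $p$-torsion for all $q>0$.

\begin{proof}
We may assume that $X$ is reduced. Then $\Gamma=\widehat{GX}$ is a simplicial complete filtered group, and $\pc{X}\simeq\W\Gamma$ by Theorem~\ref{thm:bk}(2). Apply Theorem~\ref{thm:hull} degreewise to obtain $\Gamma\to\Gamma^{\sharp}$, and put $Y=\W\Gamma^{\sharp}$. By Proposition~\ref{prop:criterion}, both $Y$ and $\Sigma^{\infty}Y$ are $p$-complete. The map $\Omega\pc{X}\to\Omega Y$ is modeled by $\Gamma\to\Gamma^{\sharp}$. Since the retraction in Theorem~\ref{thm:hull} is natural, it provides a left inverse in the category of pointed simplicial sets.
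\end{proof}

\begin{cor}
Let $A_2,A_3,\ldots$ be derived $p$-complete abelian groups. There is a $p$-complete space $Y$ with $p$-complete suspension spectrum such that $A_n$ is a direct summand of $\pi_nY$ for every $n\ge2$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to the $p$-complete space $\prod_nK(A_n,n)$.
\end{proof}

\begin{ex}
For $X=S^1\vee S^1$, the space $\pc{X}$ is the classifying space of the free pro-$p$ group of rank two. It is not $p$-complete \cite{Bo}, and its integral homology contains the rational vector space $\Lambda^2_{\Z}\Z_p$. Nevertheless, this group embeds into the fundamental group of a $p$-complete space whose homology is bounded $p$-torsion in each positive degree.
\end{ex}

\section{A compact group with torsion homology}

In this section we construct an explicit pro-acyclic group. For $m\in\Z$, let $J^m$ be the set of matrices $(a_{ji})_{j,i\ge1}$ over $\F_p$ such that $a_{ji}=0$ whenever $j<2^mi$. These matrices are row-finite and $J^mJ^n\subseteq J^{m+n}$, so $A=\bigcup_mJ^m$ is a ring. The group $U=1+J^1$ is complete for the filtration $U_m=1+J^m$. In the topology of entrywise convergence, it is a second countable pro-$p$ group.

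\begin{thm}\label{thm:compact}
The filtered group $U$ is pro-acyclic. Consequently, $BU$ and $\Sigma^{\infty}BU$ are $p$-complete, and $H_q(U)$ is bounded $p$-torsion for all $q>0$. Every second countable pro-$p$ group embeds into $U$.
\end{thm}

The proof uses two features of the ring $A$. First, let $s_0$ and $s_1$ be the matrices with entries $1$ in the positions $(2i,i)$ and $(2i-1,i)$, respectively, and $0$ elsewhere. Let $s_0^*$ and $s_1^*$ be their transposes. Then
\[
s_0\in J^1,\qquad s_1\in J^0,\qquad s_0^*,s_1^*\in J^{-1},\qquad s_a^*s_b=\delta_{ab},\qquad s_0s_0^*+s_1s_1^*=1.
\]
Second, for $a\in J^1$, let $\Phi(a)$ be the matrix with entry $a_{ji}$ in each position $(2^l(2j-1),2^l(2i-1))$, $l\ge0$, and $0$ elsewhere. This is an infinite block sum of copies of $a$, so $\Phi$ is additive and multiplicative. It preserves $J^m$ for $m\ge1$, because $j\ge2^mi$ implies $2j-1\ge2^m(2i-1)$. Separating odd and even indices gives
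\[
\Phi(a)=s_1as_1^*+s_0\Phi(a)s_0^*.
\]

For finite sets $R\subseteq C$ and $m\ge1$, let $G(R,C)_m$ be the group of $C\times C$ matrices $1+x$ such that $x$ has entries in $J^m$ and vanishes outside the rows indexed by $R$. These groups form a tower $G(R,C)$. If $R'\subseteq R$ and $R'\subseteq C'\subseteq C$, then $G(R',C')$ is a subtower of $G(R,C)$. When $R=C$ is a point, we recover $\{U_m\}$. In what follows, morphisms of towers are morphisms of pro-groups, and the homology of a tower is a pro-abelian group.

Conjugation by an invertible matrix over $A$ changes $m$ by a bounded amount. Hence $\GL_R(A)$ acts on $G(R,C)$ by automorphisms of pro-groups. Moreover, the row $(s_0,s_1)$ is inverse to the column $(s_0^*,s_1^*)^T$. Conjugating by them replaces one index of $R$ by two, so for nonempty $R$ we obtain
\begin{equation}\label{eq:enlarge}
G(R,C)\cong G(R\sqcup\{*\},C\sqcup\{*\}).\tag{$*$}
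\end{equation}

We will show by induction on $q\ge1$ that $H_q(G(R,C))=0$ for all $R\subseteq C$. In the next three lemmas, we fix $q$ and assume that
\[
H_i(G(R,C))=0\qquad\text{for all }R\subseteq C\text{ and }0<i<q.
\]
If $K$ is one of these towers, the K\"unneth theorem then gives $H_q(K\times K)\cong H_q(K)\oplus H_q(K)$. So whenever $f$ and $g$ are morphisms out of $K$ with commuting images, their pointwise product satisfies
\begin{equation}\label{eq:sum}
H_q(f\cdot g)=H_q(f)+H_q(g).\tag{$**$}
\end{equation}

\begin{lem}\label{lem:generation}
The pro-group $H_q(G(R,C))$ is the sum of the images of the $H_q(G(R',C'))$, taken over the subtowers with $|R'|\le q$ and $|C'\setminus R'|\le q$.
\end{lem}
\begin{proof}
Suppose that a group $G$ acts on nonempty sets $X_1,\dots,X_n$ and transitively on their product. Choose points $x_i\in X_i$. For $S\subseteq\{1,\dots,n\}$, let $G_S$ be the common stabilizer of the $x_i$ with $i\in S$. The complex $\bigotimes_i(\Z[X_i]\to\Z)$ has homology only in degree $n$, and its term of degree $a$ is $\bigoplus_{|S|=a}\Z[G/G_S]$. By Shapiro's lemma, it gives a natural spectral sequence with
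\[
E^1_{a,b}=\bigoplus_{|S|=a}H_b(G_S)
\]
whose abutment vanishes in degrees less than $n$. The row $b=0$ is a tensor power of $\Z\xrightarrow{=}\Z$, so it is exact.

Now suppose that these data form towers, that $n>q$, and that the rows $0<b<q$ are pro-zero. Then $E^2_{0,q}=E^{\infty}_{0,q}=0$ as pro-groups. In other words, $\bigoplus_iH_q(G_{\{i\}})\to H_q(G)$ is an epimorphism.

We apply this in two ways. For $i\in R$, the group $G(R,C)_m$ acts from the right on the set of row vectors $e_i+(J^m)^C$. The action on the product of these sets is transitive, and the stabilizer of the $e_i$ with $i\in S$ is $G(R\setminus S,C)_m$. So if $|R|>q$, then $H_q(G(R,C))$ is the sum of the images of the $H_q(G(R\setminus\{i\},C))$.

For $j\in C\setminus R$, the same group acts from the left on the set of column vectors $e_j+(J^m)^R$. Again the action on the product is transitive, now with stabilizers $G(R,C\setminus S)_m$. So if $|C\setminus R|>q$, then $H_q(G(R,C))$ is the sum of the images of the $H_q(G(R,C\setminus\{j\}))$. Iterating the first reduction and then the second proves the lemma.
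\end{proof}

From now on, let $P=G(R,C)$ with $|R|\ge q^2+6q$. Let $I\subseteq R$ and $L\subseteq C$ be disjoint sets with at most $q$ elements each. We write $T(I,L)\subseteq P$ for the subtower of those elements that agree with the identity outside $I\sqcup L$ and have the block form
\[
\begin{pmatrix}1+x&b\\0&1+y\end{pmatrix}
\]
on $I\sqcup L$. Let $\pi$ be the endomorphism of $T(I,L)$ that sets $b=0$.

\begin{lem}\label{lem:additivity}
Let $K=G(R',C')$ for some $R'\subseteq C'$. For any morphism $\phi\colon K\to T(I,L)$, the maps $H_q(K)\to H_q(P)$ induced by $\phi$ and $\pi\phi$ agree.
\end{lem}
\begin{proof}
It suffices to compare the two maps after projecting to $H_q(P_c)$, for each $c\ge1$. Fix $m\ge2c$. Write $T(I,L)_m=W\rtimes Q$, where $W$ consists of the blocks $b$ and $Q$ of the pairs $(x,y)$. Let $\widetilde T=W^{q+1}\rtimes Q$ be the fiber product of $q+1$ copies of $T(I,L)_m$ over $Q$. We write its elements as $(x,y,b_0,\dots,b_q)$.

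Let $\epsilon_j$ be the endomorphism of $\widetilde T$ that sets $b_j=0$. We claim that the idempotent $\prod_{j=0}^q(1-\epsilon_{j*})$ is zero on $H_q(\widetilde T)$. On $H_t(W^{q+1})$, it is the projection onto the reduced homology of the smash power $(BW)^{\wedge(q+1)}$, so it is zero for $t\le q$. It is therefore zero on the terms $H_s(Q;H_t(W^{q+1}))$, $s+t=q$, of the Lyndon--Hochschild--Serre spectral sequence. This makes it nilpotent on $H_q(\widetilde T)$, and the claim follows.

Put $L_0=L$, and choose disjoint copies $L_1,\dots,L_q$ of $L$ in $R\setminus(I\cup L)$. Let $\tau=s_0^c\in J^c$ and $\tau^*=(s_0^*)^c\in J^{-c}$, so that $\tau^*\tau=1$. Define a homomorphism $f\colon\widetilde T\to P_c$ by the block matrix
\[
f(x,y,b_0,\dots,b_q)=
\begin{pmatrix}
1+x&b_0&b_1\tau^*&\cdots&b_q\tau^*\\
&1+y&&&\\
&&1+\tau y\tau^*&&\\
&&&\ddots&\\
&&&&1+\tau y\tau^*
\end{pmatrix}
\]
on $I\sqcup L_0\sqcup\dots\sqcup L_q$. Its values lie in $P_c$ because $m-c\ge c$.

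For $S\subseteq\{0,\dots,q\}$, let $f_S\colon T(I,L)_m\to P_c$ be obtained from $f$ by taking $b_j=b$ for $j\in S$ and $b_j=0$ otherwise. The claim gives
\[
\sum_S(-1)^{|S|}H_q(f_S)=0.
\]
For $j\ge1$, let $u_j\in P_c$ be the matrix that differs from the identity by the scalar block $\tau$ in position $(L_j,L_0)$. It commutes with the block diagonal part of $f$, because $(1+\tau y\tau^*)\tau=\tau(1+y)$. Therefore $u_j^{-1}fu_j$ is obtained from $f$ by replacing $b_0$ with $b_0+b_j$. So if $S$ is nonempty and $0\notin S$, then $f_S$ and $f_{S\cup\{0\}}$ are conjugate in $P_c$, and their terms in the sum cancel. What remains is
\[
H_q(f_{\{0\}})=H_q(f_{\varnothing}).
\]

Finally, let $h\colon T(I,L)_m\to P_c$ be given by the diagonal blocks on $L_1\sqcup\dots\sqcup L_q$. Its image commutes with $T(I,L)_m$, and we have $f_{\{0\}}\phi=\phi\cdot h\phi$ and $f_{\varnothing}\phi=\pi\phi\cdot h\phi$. By \eqref{eq:sum}, we may cancel $H_q(h\phi)$.
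\end{proof}

\begin{lem}\label{lem:swindle}
If $R'\subseteq R$ and $|R'|\le q$, then the inclusion $\iota$ of $K=G(R',R')$ into $P$ induces zero on $H_q$.
\end{lem}
\begin{proof}
We may assume that $R'$ is nonempty. The group $\GL_R(A)$ acts on $\Hom(H_q(K),H_q(P))$ by conjugation on $P$. We first show that the elementary subgroup fixes $z=H_q(\iota)$.

Let $i\in R'$, $j\in R\setminus R'$ and $a\in A$. Conjugating $\iota$ by the elementary matrix $e_{ij}(a)$ gives a morphism $\phi\colon K\to T(R',\{j\})$ with $\pi\phi=\iota$. Conjugating by $e_{ji}(a)$ gives a morphism $\phi\colon K\to T(\{j\},R')$ with the same property. By Lemma~\ref{lem:additivity}, both matrices fix $z$. The remaining elementary matrices are commutators of these, so they fix $z$ as well.

Choose disjoint copies $R_1=R',R_2,\dots,R_6$ of $R'$ in $R$. Let $\lambda$ be an invertible matrix over $A$ indexed by $R_1\sqcup R_2\sqcup R_3$. By Whitehead's lemma, $\diag(\lambda,\lambda^{-1})$ is a product of elementary matrices, where the second block is placed on $R_4\sqcup R_5\sqcup R_6$. That block commutes with the image of $\iota$, so $\lambda$ fixes $z$. In particular, the copy $\iota_2$ of $\iota$ supported on $R_2$ also induces $z$.

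Now take the following matrix of scalar blocks:
\[
\lambda=\begin{pmatrix}s_1^*&0&0\\s_0^*&0&0\\0&s_0&s_1\end{pmatrix},\qquad
\lambda^{-1}=\begin{pmatrix}s_1&s_0&0\\0&0&s_0^*\\0&0&s_1^*\end{pmatrix}.
\]
Applied entrywise, $1+x\mapsto1+\Phi(x)$ is an endomorphism $\Phi$ of $K$. The recursion for $\Phi$ gives
\[
\lambda\diag(\Phi(g),1,1)\lambda^{-1}=\diag(g,\Phi(g),1).
\]
In other words, conjugation by $\lambda$ carries $\iota\Phi$ to $\iota\cdot\iota_2\Phi$. By \eqref{eq:sum}, we obtain $z\circ H_q(\Phi)=z+z\circ H_q(\Phi)$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We complete the induction by showing that $H_q(P)=0$ for $P=G(R,C)$. This is trivial if $R$ is empty. Otherwise, \eqref{eq:enlarge} allows us to assume that $|R|\ge q^2+6q$. By Lemma~\ref{lem:generation}, it suffices to show that $H_q(G(R',C'))\to H_q(P)$ is zero when $|R'|\le q$ and $|C'\setminus R'|\le q$.

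The tower $G(R',C')$ lies in $T(R',C'\setminus R')$, and $\pi$ maps it to $G(R',R')$. By Lemma~\ref{lem:additivity}, the map in question factors through $H_q(G(R',R'))\to H_q(P)$, which is zero by Lemma~\ref{lem:swindle}. Hence $U$ is pro-acyclic. The assertions about $BU$ and $H_*(U)$ follow from Proposition~\ref{prop:criterion}, applied to the constant simplicial group $U$.

A second countable pro-$p$ group embeds into a countable product of finite $p$-groups. Each factor embeds into a group of finite lower unitriangular matrices over $\F_p$. Taking block sums, we embed the product into the group of all lower unitriangular matrices indexed by the positive integers. Relabeling the index $i$ as $2^i$ embeds this group into $U$.
\end{proof}

\begin{rem}
The proof that the towers $\{H_q(U_m)\}$ are pro-zero works over any ring in place of $\F_p$. Over $\Z$, the tower lemma \cite[Ch.~III, \S6]{BK} therefore shows that the corresponding torsion-free group has a $\Z$-complete classifying space.
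\end{rem}

\end{document}
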